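# Low-rank data is loadable in optimal depth: Quantum circuits from tensor networks and borrowed qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tensor networks compress many classical datasets, but the circuit depth needed to load the compressed data has remained undetermined. For a vector of length $2^n$ with bond dimension $\chi$, the standard sequential circuit has depth $O(n\chi^2)$, while shallower compilers such as AMLET have no proven error bound. We make two contributions. First, we introduce BOLT (BOrrowing Loader for Tensor networks), which loads every such vector exactly in depth $O(\chi^2+n\chi)$ on a line of $n$ qubits. It uses no ancillas, measurements or parameter optimization. Its main subroutine performs any $k$-qubit gate in depth $O(4^k/n+2^k)$ by borrowing qubits that already hold data. Second, we prove lower bounds for exact and approximate loading. The optimal exact depth is $\Theta(\bar\chi^2)$ for every sequence of bond dimensions whose root mean square $\bar\chi$ is at least $n$. With all-to-all connectivity, $\bar\chi^2\ge n\log^3 n$ suffices.

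**Introduction.** A quantum algorithm for classical data must first bring that data into the machine, and this step can cost more than the algorithm saves [2]. Without ancillas, writing a general vector of length $M=2^n$ into the amplitudes of $n$ qubits takes depth $\Theta(2^n/n)$ [3,4].

Real data is often much cheaper. Jumade and Sawaya [1] introduced AMLET, which turns a vector into $\mathcal D$ staircase layers of nearest-neighbor gates by successive singular value decompositions (SVDs). They found numerically that modest $\mathcal D$ suffices for images, fluids, financial series and proteins. Their work leaves two questions. How many layers are guaranteed to suffice, given the singular values of the data? And can any compiler use fewer?

In this work we address both. Let $\chi_i$ be the Schmidt rank (bond dimension) of the vector between qubits $i$ and $i+1$, with $\chi_0=\chi_n=1$, and set

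$$\chi=\max_i\chi_i,\qquad \bar\chi^2=\frac1n\sum_{i=1}^n\chi_i^2 .$$

We show that the worst-case depth $T$ for loading vectors with these ranks on a line satisfies

$$\Omega(\bar\chi^2)\;\le\;T\;\le\;O\Big(\bar\chi^2+\sum_i\chi_i\Big)\;\le\;O(\bar\chi^2+n^2). \tag{1}$$

The same holds for $\mathcal D$. Both are therefore determined up to a constant factor and an additive $O(\log^2M)$.

Several earlier methods load such matrix product states (MPS). Layered compilers [1,5,6] are supported by numerical evidence. The sequential construction [7] is exact, and its number of rotation parameters has been optimized [8]. Tree and renormalization circuits [9–11] improve the dependence on $n$ at the price of higher powers of $\chi$. One can also treat the qubits that are not yet loaded as clean ancillas and apply known depth–ancilla tradeoffs [4,12] to each sequential gate. Table I includes these combinations, which are the strongest competitors we know. They lose a logarithm because clean qubits run out as loading proceeds, and on a line they also pay $\chi^{3/2}$ per site. BOLT removes the logarithm and lowers the cost per site to $\chi$.

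| Method | Connectivity | Depth |
|---|---|---|
| Sequential [7] | line | $O(n\chi^2)$ |
| Sequential combined with [4] | line | $O(\chi^2\log\frac{n}{\log\chi}+n\chi^{3/2})$ |
| Renormalization [10], normal translation-invariant MPS | local | $\tilde O(\chi^2\log n+\chi^4)$ |
| Tree, see [10,11] | all-to-all | $O(\chi^6\log n)$ |
| Sequential combined with [12] | all-to-all | $O(\chi^2\log\frac{n}{\log\chi}+n\log\chi)$ |
| **Theorem 1** | line | $O(\chi^2+\min\{n\chi,\;n+\chi^4\})$ |
| **Theorem 3** | all-to-all | $O(\chi^2+n\log^3n)$ |

*Table I. Depth for bond dimension $\chi$. All rows but the third apply to arbitrary MPS. The third hides factors depending on $\log\chi$ and the correlation length.*

Borrowing occupied memory is an established idea in multi-controlled gates [13,15], table lookup [14], catalytic computation [16] and Clifford circuits [17]. Our new ingredient is a way to make occupied qubits serve, at constant overhead, as the empty modes of an interferometer.

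**Algorithms for loading data.** We describe the sequential algorithm first and then BOLT. Gates are arbitrary one- and two-qubit unitaries, each equivalent to $O(1)$ CNOTs and one-qubit gates. They act on neighbors in a line unless stated otherwise. A *clean* qubit starts and ends in $|0\rangle$. A *borrowed* qubit may start in any state, entangled or not, and the circuit as a whole must act on it as the identity. Logarithms are base two.

We state the sequential algorithm [7] for subspaces. Let $S_0$ be a subspace of the state space of $\ell$ qubits. Let $S_t$ be the span of all vectors obtained by contracting the first $t$ qubits of a vector in $S_0$ with a basis state. Then

$$S_{t-1}\subseteq\mathbb C^2\otimes S_t. \tag{2}$$

Put $k_t=\lceil\log\dim S_t\rceil$, so that $k_t\le\ell-t$ and $k_{t-1}\le k_t+1$. Fix an orthonormal basis of each $S_t$, and store the label of a basis vector on qubits $t+1,\dots,t+k_t$, with all later qubits zero. In these labels the inclusion (2) is an isometry, which we complete to a unitary $U_t$ on qubits $t,\dots,t+k_t$. The product $U_\ell\cdots U_1$ maps the label of each basis vector of $S_0$ to that vector. When $S_0$ is spanned by the data vector, $\dim S_t=\chi_t$, and $U_t$ has dimension less than $4\chi_t$.

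BOLT uses the same unitaries $U_t$, but spreads the work for each one along the line. It relies on four standard routines.

* **(R1)** Any permutation of $w$ consecutive qubits takes depth $O(w)$, by odd–even transposition sorting.
* **(R2)** Three operations on registers of length $O(b)$ take depth $O(b)$ within $O(b)$ consecutive qubits: swapping two registers under one control; XORing a constant into a register under one control; and flipping a qubit if a register holds a given string. For the first two, interleave the registers and walk the control along them. For the third, interleave the register with borrowed qubits and use the Toffoli ladder of [13, Lemma 7.2].
* **(R3)** A diagonal unitary on $j$ consecutive qubits takes $O(2^j)$ nearest-neighbor gates. So does a multiplexed rotation, which rotates one qubit by an angle depending on the other $j-1$ [4,18].
* **(R4)** For even $J$, a unitary on $J$ blocks of dimension $q$ is a product of at most $2J$ rounds. Each round acts on disjoint pairs of neighboring blocks [19,20].

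To obtain (R4), number the blocks from zero. For $j>i$, clear matrix block $(j,i)$ in round $J-j+2i$ by a QR step on block rows $j-1$ and $j$. Simultaneous steps use disjoint rows, and no cleared block is refilled. What remains is block triangular and unitary, hence block diagonal, and takes one more round.

With clean qubits, (R4) gives a fast circuit through one-hot encoding. This approach is known (see, e.g., [21]), and we include the version we need.

**Lemma 1.** *Any unitary on $p$ qubits takes depth $O(2^p)$, given $2^p$ adjacent clean qubits.*

*Proof.* Number the clean qubits from zero and flip qubit $0$. Suppose that $t$ input bits have been erased and their value is stored in one-hot form in positions $[0,2^t)$. Controlled on the next input bit, swap these positions with $[2^t,2^{t+1})$. Then erase that bit by adding to it the parity of the second group. This takes depth $O(2^t+p)$, so the full conversion takes depth $O(2^p)$.

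Apply (R4) with $q=1$. Each $2\times2$ factor becomes a two-qubit gate that acts on the span of $|10\rangle,|01\rangle$ and fixes $|00\rangle$ and $|11\rangle$. Finally, undo the conversion. ∎

This circuit fails on borrowed qubits, because it scrambles their contents. The next lemma overcomes that.

**Lemma 2.** *There is a constant $C$ such that, for any unitary $U$ on $r$ qubits, $U\otimes I$ takes depth $O(2^r)$ on a line of $C2^r$ qubits. No clean qubit is needed.*

The idea is to recode the borrowed qubits so that one particular symbol never occurs among them. A single copy of that symbol can then move through them in superposition. Its zero bits provide clean workspace wherever it is.

*Proof.* We may assume $r\ge8$. Let $q=2^s$ be the largest power of two not exceeding $r/8$, and put

$$J=2^{r-s},\qquad b=r-s+2.$$

Then $4q\le b$. Since $q>r/16$, we also have $Jb=O(2^r)$. Write input basis states as $|a,x\rangle$, where $a$ has $r-s$ bits and $x$ has $s$ bits.

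A *word* consists of a $b$-bit marker $m$, two bits $c$ and $e$, and an $s$-bit payload. We call it a *head* if $m=0$. Lay out a tape of cells $0,\dots,J-1$. Each cell has one word and $O(b)$ scratch qubits for (R2), all borrowed. We write $m_j$ and $c_j$ for the fields of cell $j$.

A *carriage* of $O(b)$ qubits holds a $b$-bit register $R$, a word $H$, two bits $f$ and $g$, and its own scratch qubits. By (R1) it passes one cell in depth $O(b)$. Place $a$ in the last $r-s$ bits of the marker of $H$, and place $x$ in its payload.

Until Step 5, assume that eight carriage qubits are clean: $f$, $g$, the first two bits of $R$, the first two marker bits of $H$, and the bits $c,e$ of $H$. By linearity it suffices to follow basis states. Brackets $[\cdot]$ denote truth values, and $00j$ denotes the bits $00$ followed by $j$ in binary.

*Step 1: remove all heads from the tape.* This is a reversible form of byte stuffing [22]. Flip the second bit of $R$, so that $R$ begins with $01$. For $j=0,\dots,J-1$, bring the carriage to cell $j$ and do the following.

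1. Add $[m_j=0]$ to $f$.
2. If $f=1$, swap $R$ with $m_j$ and then XOR $10j$ into $R$.
3. Add $[R=10j]$ to $f$.

On arrival at cell $j$, either $R$ begins with $01$ or $R=10i$ for some $i<j$. Thus $R$ is neither zero nor $10j$. If $m_j\neq0$, nothing happens. If $m_j=0$, then $m_j$ receives the nonzero value of $R$, the register $R$ becomes $10j$, and $f$ returns to zero. Afterwards the tape holds words $y_0,\dots,y_{J-1}$ with nonzero markers. Move the carriage back.

*Step 2: insert a head at position $a$.* For $j=0,\dots,J-1$, do the following at cell $j$.

1. Add $[g=0\text{ and the marker of }H\text{ is }00j]$ to $f$.
2. If $f=1$, XOR $00j$ into the marker of $H$ and flip $g$.
3. If $g=1$, swap $H$ with the word in the cell.
4. Add $[m_j=0]$ to $f$.

Nothing happens for $j<a$. At $j=a$, the word $H$ becomes the head $h_x$ with $c=e=0$ and payload $x$. It is deposited, and $f$ returns to zero. For $j>a$, the carriage shifts the words one cell onward. The tape now holds

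$$|\tau_{a,x}\rangle=|y_0,\dots,y_{a-1},\,h_x,\,y_a,\dots,y_{J-2}\rangle. \tag{3}$$

The carriage holds $H=y_{J-1}$, $f=0$ and $g=1$. Neither its contents nor the words $y_j$ depend on $(a,x)$.

*Step 3: apply $U$ to the labels of the states (3).* Decompose $U$ by (R4), with $a$ as the block index. Consider a factor $W$ of dimension $2q$ on blocks $j$ and $j+1$. We implement it on the corresponding two cells.

1. If cell $j$ holds a head, flip $c_j$.
2. Swap the two words if exactly one of them is a head with $c=1$.
3. If cell $j+1$ holds a head, apply $W$ to its bit $c$ and its payload. Here $c=1$ stands for block $j$, and $c=0$ for block $j+1$.
4. Undo operation 2 and then operation 1.

By (3), a pair containing the head holds either $(h_x,y_j)$ or $(y_j,h_x)$. In both cases, operations 1 and 2 leave $y_j$ in cell $j$ and the head in cell $j+1$, with $c$ recording its origin. So the sequence performs $W$. A pair without the head is unchanged.

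We must carry out these operations in depth $O(b)$ without clean qubits. Operation 1 is (R2). The condition in operation 2 is

$$P=[m_j=0,\,c_j=1]\oplus[m_{j+1}=0,\,c_{j+1}=1],$$

which is unchanged by swapping the words. Borrow a scratch bit $d$, and twice perform a swap controlled on $d$ followed by $d\mapsto d\oplus P$. The number of swaps has parity $d\oplus(d\oplus P)=P$, and $d$ is restored. This is the usual toggling device [13,15].

For operation 3, let $G$ be the circuit of Lemma 1 for the $(s+2)$-qubit unitary "apply $W$ if $e=1$". Let it use $4q$ marker qubits of the cell as its workspace. On the subspace $m=0$ this workspace is clean, so $G$ acts correctly and preserves the subspace. Being unitary, $G$ also preserves the subspace $m\ne0$. Let $F$ flip $e$ when $m=0$, and apply

$$G^{-1}FGF. \tag{4}$$

On a head with $e=0$, the first $F$ enables $W$, and the second disables it before $G^{-1}$ acts. On the subspace $m\neq0$, both copies of $F$ are trivial, so (4) is the identity. Thus (4) performs operation 3 in depth $O(b)$.

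Disjoint pairs of cells run in parallel. The rounds of (R4) therefore take total depth $O(Jb)$.

*Step 4: restore the tape.* Undo Step 2 and then Step 1. Step 3 changed only the labels $(a,x)$ in (3), so the result is $U|a,x\rangle$ with every other qubit restored. The depth so far is $O(Jb)=O(2^r)$.

*Step 5: dispense with the eight clean qubits.* Diagonalize $U=V\Delta V^\dagger$, and let $\mathcal G$ be the circuit of Steps 1–4 for $V$. Let $\Delta_0$ apply $\Delta$ if the eight qubits are all zero, and do nothing otherwise. It is diagonal on $r+8$ qubits, so it takes depth $O(2^r)$ by (R3).

The circuit $\mathcal G$ preserves the subspace where the eight qubits are zero, and hence also its orthogonal complement. Therefore $\mathcal G\Delta_0\mathcal G^{-1}$ equals $U\otimes I$ on that subspace and the identity on the complement. Conjugating by NOT gates gives the corresponding circuit for any other value of the eight bits. The product over all $256$ values is $U\otimes I$. ∎

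Larger gates reduce to this case by a truncated quantum Shannon decomposition, as in [12,21].

**Lemma 3.** *On a line of $n$ qubits, any unitary on $k$ consecutive qubits takes depth $O(4^k/n+2^k)$ and $O(4^k)$ gates, with all other qubits borrowed.*

*Proof.* If $n<2C$, then $k$ is bounded and the claim is trivial. Otherwise let $r=\min\{k,\lfloor\log(n/C)\rfloor\}$. The quantum Shannon decomposition [23] writes a $j$-qubit unitary as a product of four unitaries on its last $j-1$ qubits and three multiplexed rotations. Recursing gives $4^{k-r}$ unitaries on $r$ qubits, together with $3\cdot4^{k-j}$ multiplexed rotations on $j$ qubits for each $r<j\le k$.

Apply Lemma 2 to the former, within a window of $C2^r$ qubits arranged by (R1). Apply (R3) to the latter. The depth is

$$O\Big(4^{k-r}2^r+\sum_{j>r}4^{k-j}2^j\Big)=O(4^k/2^r)=O(4^k/n+2^k).$$

Each use of Lemma 2 has $O(4^r)$ gates, so there are $O(4^k)$ gates in all. ∎

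BOLT consists of the sequential algorithm followed by Lemma 3. Its classical cost is $O(M\chi)$ arithmetic operations, counting dense factorizations at their usual cubic cost. The SVD sweep costs $O(\sum_i\min\{4^i,\chi^2\}2^{n-i})=O(M\chi)$. The Shannon, QR and eigenvalue decompositions for $U_i$ cost $O(\chi_i^3)$. These also sum to $O(M\chi)$, because $\chi_i\le2^{\min\{i,n-i\}}$ gives $\sum_i\chi_i^2=O(M)$.

**Classical datasets.** We consider three classes of real data. The upper bounds hold for complex data as well.

*Vectors with prescribed ranks.* Call a profile $(\chi_i)$ feasible if some real vector has exactly these Schmidt ranks. Neighboring ranks then differ by at most a factor of two. The real vectors with a given feasible profile form a manifold of dimension [25]

$$\sum_{i=1}^n2\chi_{i-1}\chi_i-\sum_{i=1}^{n-1}\chi_i^2. \tag{5}$$

We load these vectors exactly.

*Arbitrary vectors.* Measured data is usually only approximately of low rank. Let $\lambda_{i,1}\ge\lambda_{i,2}\ge\cdots$ be the singular values of $\vec v$ across cut $i$. For any chosen ranks $\chi_i$, a truncated SVD sweep returns a vector $\vec u$ with at most these ranks, satisfying [24, Theorem 2.2]

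$$\|\vec v-\vec u\|_2^2\le\sum_{i}\sum_{\alpha>\chi_i}\lambda_{i,\alpha}^2. \tag{6}$$

As in [1], the quality criterion is the unnormalized error $\|\vec v-\vec u\|_2\le\epsilon_I$. The circuit prepares $\vec u/\|\vec u\|_2$, and the norm is kept classically.

*Hard instances.* Let $\chi=2^k$ and $\ell=n-2k$. For real orthogonal $\chi\times\chi$ matrices $Q_1,\dots,Q_\ell$, define

$$|\psi_Q\rangle=\frac1{\sqrt{2^\ell\chi}}\sum_{\alpha\in\{0,1\}^k}\ \sum_{\sigma\in\{0,1\}^\ell}|\alpha\rangle\,|\sigma\rangle\otimes Q_\ell^{\sigma_\ell}\cdots Q_1^{\sigma_1}|\alpha\rangle. \tag{7}$$

This is a unit vector with all Schmidt ranks at most $\chi$. We use it for the lower bound on approximate loading.

**Results & Discussion.** Our main result is the depth guarantee.

**Theorem 1.** *Every unit vector with Schmidt ranks at most $(\chi_i)$ can be loaded exactly on a line of $n$ qubits, without ancillas, in each of the following depths:*

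*(a) $O(\bar\chi^2+\sum_i\chi_i)\le O(\bar\chi^2+n\bar\chi)$, using $O(n\bar\chi^2)$ gates;*

*(b) $O(n+\chi^4)$.*

*The same bounds hold for the number $\mathcal D$ of staircase layers.*

*Proof.* (a) The unitary $U_i$ has dimension less than $4\chi_i$. By Lemma 3 it takes depth $O(\chi_i^2/n+\chi_i)$ and $O(\chi_i^2)$ gates. Sum over $i$, and use $\sum_i\chi_i\le n\bar\chi$.

(b) We combine Lemma 3 with the blocking idea of [9]. Round $\chi$ up to $2^k$ with $k\ge1$. If $n<\chi^2$, part (a) suffices. Otherwise divide the line into blocks of lengths between $\chi^2$ and $2\chi^2$.

An interval has two boundaries, so the reduced state of the target $\psi$ on it has rank at most $\chi^2$. For each block $B$, take $S_0$ to be the support of this reduced state, and let $E_B$ be its sequential circuit. Then

$$\psi=\Big(\bigotimes_BE_B\Big)\phi,$$

where all but the first $2k$ qubits of each block are zero in $\phi$.

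First load $\phi$ sequentially. Its ranks between blocks are at most $\chi$. Its rank after qubit $t\le2k$ of a block is at most $\chi2^{\min\{t,2k-t\}}$. By Lemma 3, those $2k$ steps take depth $O(\chi^4/n+\chi^2)$. At the remaining sites of the block we have $S_{t-1}=|0\rangle\otimes S_t$. With matching bases these steps only shift the label, which takes total depth $O(\chi^2)$ by (R1). There are at most $n/\chi^2$ blocks, so $\phi$ takes depth $O(\chi^2+n)$.

Then run all the $E_B$ in parallel. Each subspace $S_t$ for $E_B$ is the support of the reduced state of $\psi$ on a subinterval, so it has dimension at most $\chi^2$. By Lemma 3 applied within $B$, each of the at most $2\chi^2$ steps takes depth $O(\chi^2)$. This adds $O(\chi^4)$.

Finally, one time step of nearest-neighbor gates is a staircase layer whose other gates are identities. ∎

Together with (6), Theorem 1 gives a depth–accuracy guarantee for any dataset. Choose ranks that make the right side of (6) at most $\epsilon_I^2$, and $O(\bar\chi^2+n\bar\chi)$ layers suffice.

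We next show that the leading term cannot be improved. The proof uses standard dimension and covering arguments [3,27], together with a packing of the states (7).

**Theorem 2.** *Consider circuits on $n$ qubits with gates between arbitrary pairs.*

*(a) For every feasible profile, almost every real unit vector with that profile needs at least $3n\bar\chi^2/80$ gates for exact loading.*

*(b) There is a constant $\epsilon_0>0$ with the following property. If $\chi=2^k\ge2$, $n\ge3k$ and $0<\epsilon\le\epsilon_0$, then some vector (7) needs*

$$\Omega\!\left(n\chi^2\,\frac{\log(1/\epsilon)}{\log(n\chi/\epsilon)}\right)$$

*gates to be loaded within trace distance $\epsilon$.*

*Dividing by $n$ gives lower bounds on the depth and on $\mathcal D$.*

*Proof.* (a) If $1/2\le y/x\le2$, then $2xy\ge\frac45(x^2+y^2)$. Hence (5) is at least $\frac85n\bar\chi^2-(n\bar\chi^2-1)$, and the unit vectors form a manifold of dimension at least $\frac35n\bar\chi^2$. Circuits with $N$ gates have finitely many layouts. The outputs of each layout form a semialgebraic set of dimension at most $16N$. They therefore cover a null subset of the manifold unless $16N\ge\frac35n\bar\chi^2$.

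(b) Suppose that two sequences $Q$ and $Q'$ first differ at index $t$. Each state (7) is obtained from its version with only $t$ matrices by an isometry on the last register. The two versions with $t-1$ matrices coincide, and their last register is maximally mixed. Tracing out $\alpha,\sigma_1,\dots,\sigma_t$ therefore gives

$$\langle\psi_{Q'}|\psi_Q\rangle=\frac1{2\chi}\operatorname{tr}\!\big[K\,(I+Q_tQ_t'^{\,T})\big].$$

Here $K$ is the adjoint of one isometry times the other, so its Frobenius norm is at most $\sqrt\chi$. The Cauchy–Schwarz inequality and the parallelogram law give

$$|\langle\psi_{Q'}|\psi_Q\rangle|^2\le\frac{\|Q_t+Q_t'\|_F^2}{4\chi}=1-\frac{\|Q_t-Q'_t\|_F^2}{4\chi}. \tag{8}$$

Put $d=\chi/2$. Draw a $d\times d$ matrix $A$ with independent entries uniform in $[-1/(C_1\sqrt d),1/(C_1\sqrt d)]$. For a large enough constant $C_1$, it is a contraction with probability at least $1/2$ [26, Section 4.4]. A ball of radius $\rho$ in $\mathbb R^{d^2}$ has volume at most $(\rho\sqrt{2\pi e}/d)^{d^2}$. Any Frobenius ball of radius $8\epsilon\sqrt\chi$ thus has probability at most $(C_2\epsilon)^{d^2}$, for a constant $C_2$.

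It follows that a maximal set of contractions with pairwise distances above $8\epsilon\sqrt\chi$ has at least $\frac12(C_2\epsilon)^{-d^2}$ elements. For small enough $\epsilon_0$, this is at least $\epsilon^{-d^2/2}$. Each contraction is a corner of the orthogonal matrix

$$\begin{pmatrix}A&\sqrt{I-AA^T}\\ \sqrt{I-A^TA}&-A^T\end{pmatrix}.$$

Choose every $Q_t$ from these matrices. By (8) and $\ell\ge n/3$, we obtain at least $\epsilon^{-n\chi^2/24}$ states at pairwise trace distance greater than $4\epsilon$.

Suppose that $N$ gates load each of them within $\epsilon$. Round every gate to an $(\epsilon/N)$-net of $U(4)$ in operator norm, of size $(C_3N/\epsilon)^{16}$. Each rounded circuit is within $2\epsilon$ of its target, so different targets give different rounded circuits. Consequently

$$\big[n^2(C_3N/\epsilon)^{16}\big]^N\ge\epsilon^{-n\chi^2/24}.$$

If $N\ge n\chi^2$, the claim holds already. Otherwise it follows on taking logarithms.

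The last statement holds because a time step or staircase layer has at most $n$ gates. ∎

Since $n\bar\chi\le\bar\chi^2+n^2$, the two theorems prove (1). BOLT has optimal order of gate count for every feasible profile. Its depth $\Theta(\bar\chi^2)$ is optimal whenever $\bar\chi\ge n$, even against circuits with all-to-all connectivity. At $\chi=n$, for example, the sequential depth is $O(n^3)$, its combination with [4] gives $O(n^{5/2})$, and the optimum is $\Theta(n^2)$. For the full-rank profile we recover the known $\Theta(2^n/n)$ [3,4].

On a line, the GHZ state has $\chi=2$ and needs depth $\Omega(n)$, because the light cones of its end qubits must meet. The worst-case exact depth for bond dimension $\chi\ge2$ is therefore

$$\Theta(n+\chi^2)\qquad\text{if }\ 3\log\chi\le n\le\chi\ \text{ or }\ n\ge\chi^4. \tag{9}$$

The $\chi^2$ term is also unavoidable under the unnormalized error criterion of [1]. For data with root-mean-square entry of order one, a fixed $\epsilon_I$ requires trace distance $\epsilon=O(M^{-1/2})$. Since $n\chi\le M$, the ratio of logarithms in Theorem 2(b) is then bounded below by a constant.

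Lemma 3 is optimal in its own right. For a $k$-qubit unitary on a line with $n-k$ *clean* ancillas, Ref. [4] proved depth bounds $\Omega(4^k/n+2^k)$ and $O(4^k/n+2^{3k/2})$. Lemma 3 attains the lower bound with borrowed qubits alone.

Greater connectivity extends the range of optimality.

**Theorem 3.** *With gates between arbitrary pairs, every unit vector with Schmidt ranks $(\chi_i)$ can be loaded exactly, without ancillas, in depth $O(\bar\chi^2+n\log^3n)$. This is optimal when $\bar\chi^2\ge n\log^3n$.*

*Proof.* We use two published results for this connectivity. A $p$-qubit unitary can be implemented exactly with $m$ clean ancillas in depth $O(p+4^p/(p+m))$ [12, Theorem 1.1]. Disjoint swaps with one common control take depth $O(\log n)$ without ancillas, by means of fan-out [14].

Suppose that $U_i$ acts on $k$ qubits, and put $w=n-i+1$. Of the last $w$ qubits, $w-k$ are still clean.

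If $w\le2\log n$ or $w=k$, use Lemma 3. In the first case its depth is $O(4^k/n+n)$, and there are only $O(\log n)$ such sites. If $w=k>2\log n$, its depth is $O(4^k/n)$. At any other site with $n<2w$, apply [12] directly, at depth $O(4^k/n+\log n)$.

At the remaining sites, let $J=2^t$ be the largest power of two not exceeding $\min\{n/w-1,\,2^{k-1}\}$. Then $t\le\log n\le w/2$. The cosine–sine decomposition [23], applied recursively $t$ times, writes $U_i$ as a product of $2J-1$ factors. Each has the form $\sum_j|j\rangle\langle j|\otimes V_j$, where $j$ is the value of some $t$ of the $k$ qubits.

For one such factor, call the other $w-t$ of the last $w$ qubits the working register, and choose a clean qubit $e$ in it. Let $G_j$ be the circuit of [12] for "apply $V_j$ if $e=1$" on this register. Its depth is $O(k+4^{k-t}/w)$.

Borrow $J$ registers of the same size from the first $n-w$ qubits. Controlled on $j$, we can exchange the working register with borrowed register $j$ in depth $O(\log^2n)$. To do so, bring register $j$ to the first position by $t$ stages of controlled swaps [14], exchange it, and undo the stages.

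Set $e=1$, make this exchange, run $G_u$ on register $u$ for all $u$ in parallel, and exchange back. Then set $e=0$ and repeat with the circuits $G_u^{-1}$. Every register $u\ne j$ undergoes $G_u$ and then its inverse. The original contents of register $j$ are set aside during both passes. The data undergoes $V_j$ and then the identity. This implements the factor and restores all borrowed qubits.

The depth for $U_i$ is thus

$$O\Big(J\big(k+\log^2n+4^{k-t}/w\big)\Big)=O\Big(\frac{4^k}{n}+\frac nw\log^2n\Big).$$

Here we used that either $J\ge n/(4w)$ or $k-t=1$, and that $Jk\le n\le4^k/n$ when $k\ge\log n$. Summing over the sites, with $\sum_w1/w=O(\log n)$, gives the bound. Optimality follows from Theorem 2(a). ∎

These results have three limitations. They are asymptotic and the constants are large, so we claim no advantage over AMLET at the sizes of up to 16 qubits studied in [1]. Optimality refers to generic or worst-case data of given ranks, and a vector with further structure may be cheaper to load. Finally, (9) leaves open the range $\chi<n<\chi^4$, where our bounds on a line differ by a factor of at most $O(\chi)$.

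**Conclusion.** We have presented BOLT, a tensor network compiler for amplitude encoding. Like AMLET, it is tunable in accuracy, uses only nearest-neighbor gates, and needs neither ancillas nor parameter optimization. It also has a proven error bound, and its depth is optimal for every rank profile up to a constant factor and an additive $O(\log^2M)$. The gain comes from using already loaded qubits as workspace, which on a line is asymptotically as effective for unitary synthesis as using clean ancillas. Natural next steps are to reduce the constants, to close the remaining range in (9), and to apply Lemma 3 to tree and two-dimensional tensor networks.
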